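\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.25in,centering]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Volumes of simplices far below half the ambient dimension]{On volumes of simplices determined by sets far below half the ambient dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s(k,d)$ be the Hausdorff dimension above which a compact subset of $\R^d$ must determine a positive measure set of volumes of $k$-simplices. Flats and lattices show that $s(k,d)\ge\max\{k-1,d/2k\}$. The best upper bound so far, $\max\{k-1,(d-k+2)/2\}$, grows like the Falconer threshold $d/2$. We prove that
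\[
s(k,d)\le\max\bigl\{k-1,\;e^{-c\sqrt{\log k}}\,d\bigr\}
\]
for all large $k$ and all $d\ge k$. Thus an arbitrarily small fraction of the ambient dimension suffices once $k$ is large. The sharp threshold $k-1$, previously known for $d\le 3k-4$, holds for $d$ up to $(k-1)e^{c\sqrt{\log k}}$. A similar bound holds for volume vectors determined by hypergraphs of simplices. The proof treats Gaussian elimination on a Gram matrix as an iterated sum-product operation.
\end{abstract}

\maketitle

\section{Introduction}

A compact set $E\subset\R^d$ of large Hausdorff dimension should determine many distances. Falconer \cite{Falconer} made this precise by conjecturing that $\{|x-y|:x,y\in E\}$ has positive Lebesgue measure once $\dim E>d/2$, and he showed with a lattice construction that $d/2$ cannot be lowered. A proof of the conjecture was announced by OpenAI in September 2026 \cite{OpenAI}; see also \cite{ILLLR}. We will not use that result.

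The same question can be asked for configurations of more than two points. Borges, Foster, Ou, Palsson and Romero Acosta treated arbitrary distance graphs in \cite{BFOPR1}. In \cite{BFOPR2} they passed to hypergraphs, whose edges record areas of triangles or volumes of simplices. Their Jacobian method transfers positive measure from edge lengths to volumes. Since it goes through a distance set, it cannot give a threshold below $d/2$.

The basic case is that of a single simplex. For $2\le k\le d$ let
\[
V_k(E):=\{\Vol_k(x_0,\dots,x_k):x_0,\dots,x_k\in E\},
\]
and let $s(k,d)$ be the infimum of those $s$ for which $\mathcal L^1(V_k(E))>0$ whenever $E\subset\R^d$ is compact and $\dim E>s$. After the early results in \cite{EHI,GGIP}, Shmerkin and Yavicoli \cite{SY} proved that $s(k,k)=k-1$. They stated the same threshold for every $d\ge k$, but their proof covers only $d=k$, as explained in \cite{GMP,BFOPR2}. Gaitan Montejo and Palsson \cite{GMP} obtained the upper bound $\max\{k-1,d-k+1\}$. For triangles, the bound $(d+2)/2$ of \cite{BFOPR2} was lowered to $(d+1)/2$ by Palsson and Psaromiligkos \cite{PP}. The best current estimates are due to Borges, Foster, Iosevich, Ou and Palsson \cite{BFIOP}:
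\begin{equation}\label{eq:known}
\max\Bigl\{k-1,\frac d{2k}\Bigr\}\le s(k,d)\le\max\Bigl\{k-1,\frac{d-k+2}{2}\Bigr\}.
\end{equation}
In particular $s(k,d)=k-1$ for $d\le3k-4$, while $s(k,d)>k-1$ for $d>2k(k-1)$.

The two sides of \eqref{eq:known} suggest different answers in high dimensions. The lower bound reflects the fact that the squared volume is a polynomial of degree $2k$, so that it takes many values on a lattice. The upper bound has the slope $1/2$ of the distance problem, whatever the value of $k$. We show that the true slope tends to zero as $k$ grows.

\subsection{Volumes and volume vectors}
Our main result is the following.

\begin{thm}\label{thm:main}
There are absolute constants $c>0$ and $k_0$ with the following property. Let $d\ge k\ge k_0$, and let $E\subset\R^d$ be a compact set with
\[
\dim E>\max\bigl\{k-1,\;e^{-c\sqrt{\log k}}\,d\bigr\}.
\]
Then $\mathcal L^1(V_k(E))>0$. More precisely, with $m=\lceil k^{1/4}\rceil$, there are pins $x_0,\dots,x_{k-m}\in E$ such that
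\[
\mathcal L^1\bigl(\{\Vol_k(x_0,\dots,x_{k-m},y_1,\dots,y_m):y_1,\dots,y_m\in E\}\bigr)>0 .
\]
\end{thm}

Together with the lower bound in \eqref{eq:known}, this determines the threshold in a range of ambient dimensions that is superlinear in $k$.

\begin{cor}
If $k\ge k_0$ and $k\le d\le(k-1)e^{c\sqrt{\log k}}$, then $s(k,d)=k-1$.
\end{cor}

The result extends to hypergraphs in which each simplex brings in enough new vertices. This includes chains and trees of simplices glued along faces of dimension at most $k-\lceil k^{1/4}\rceil$.

\begin{thm}\label{thm:hyper}
Let $k\ge k_0$. Let $H$ be a $(k+1)$-uniform hypergraph with edges $e_1,\dots,e_p$, where each $e_q$ has at least $k^{1/4}$ vertices outside $e_1\cup\dots\cup e_{q-1}$. If $E\subset\R^d$ is compact and $\dim E>k+e^{-c\sqrt{\log k}}d$, then the set of volume vectors
\[
\bigl\{\bigl(\Vol_k((x_v)_{v\in e_q})\bigr)_{q=1}^p : x_v\in E\text{ for every vertex }v\bigr\}
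\]
has positive $p$-dimensional Lebesgue measure.
\end{thm}

The constant $k_0$ is very large, so these theorems say nothing new about triangles. They also do not reach the lower bound in \eqref{eq:known}, which we expect to have the right order.

\begin{conj}
There is an absolute constant $C$ such that $s(k,d)\le C(k+d/k)$.
\end{conj}

\subsection{The Gram determinant method}
Both theorems follow from a statement about Gram determinants. We write $\mu_F$ for the normalized restriction of a measure $\mu$ to $F$.

\begin{thm}\label{thm:gram}
There is an absolute constant $C_0$ with the following property. Let $0<\gamma\le1/10$ and $m\ge\exp(C_0\log^2(1/\gamma))$. Let $\mu$ be an $s$-Frostman measure on $\R^n$ with $s\ge\max\{\gamma n,m^2\}$. Then there are compact sets $F_1,\dots,F_m$ of positive measure such that $|x_1\wedge\dots\wedge x_m|$ has an absolutely continuous distribution under $\mu_{F_1}\times\dots\times\mu_{F_m}$.
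\end{thm}

To explain the proof, let $T_A(y,z)$ be the inner product of $y$ and $z$ after projecting away the vertices indexed by a set $A$. Projecting away a further block of vertices subtracts from $T_A(y,z)$ a sum of products of such inner products. We show that each block multiplies the dimension of the resulting quantity by $1.02$. After $O(\log(1/\gamma))$ blocks the dimension exceeds $1/2$, and an $L^2$ estimate gives rapid Fourier decay outside a small set.

There are two obstacles. First, the entries of a Gram matrix are not independent, and the old term $T_A(y,z)$ could cancel the new sum of products. We eliminate it by comparing several independent copies of the block. Second, a set of dimension below $n/2$ may resemble, at some scales, a union of spheres in orthogonal subspaces, as in the Lenz configuration. Inner products between the spheres are then constant. However, only $O(1/\gamma)$ subspaces of dimension about $\gamma n$ can be mutually orthogonal. We use this to choose the roles of the vertices afresh at every frequency.

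Several ingredients come from earlier work. Iterating a sum-product estimate until an $L^2$ argument applies is Bourgain's strategy for multiplicative convolutions of independent measures \cite{Bourgain}, sharpened in \cite{OSS}. Our sum-product input is the Furstenberg set theorem of Ren and Wang \cite{RW}, which we combine with a count of heavy strips as in \cite{OSW}. Projecting from pins reduces volume problems in \cite{GMP,PP,BFIOP}, and iterated radial projections appear in \cite{BOZ}. The choice of convex sets of maximal density in Lemma \ref{lem:pieces} is in the spirit of \cite{WZ}. Lemma \ref{lem:drc} is an instance of dependent random choice \cite{FS}, and Definition \ref{def:pred} is modelled on one-way communication protocols.

\subsection*{Organization}
Section \ref{sec:prelim} records the results we quote and sets up the proof of Theorem \ref{thm:gram}. Section \ref{sec:base} selects vertices whose inner products have positive dimension at all relevant scales. Section \ref{sec:step} contains the expansion step. Section \ref{sec:final} completes the proofs of Theorems \ref{thm:gram} and \ref{thm:main}. The gluing argument for Theorem \ref{thm:hyper} is in Appendix \ref{app}.

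\section{Preliminaries on projections and Gram determinants}\label{sec:prelim}

An $s$-Frostman measure is a nonzero, finite, compactly supported measure with $\mu(B(x,u))\lesssim u^s$ for all $x$ and $u>0$. A \emph{scale} is a number $r\in2^{-\mathbb N}$, and an \emph{$r$-interval} is an interval $[jr,(j+1)r)$ with $j\in\mathbb Z$. We write $P_W$ for the orthogonal projection onto $W$, $[m]=\{1,\dots,m\}$, and $\e(t)=\exp(2\pi\sqrt{-1}\,t)$. Implicit constants may depend on $n,m,\gamma,\mu$ and on the fixed exponents, but never on the scales. All scales are assumed sufficiently small.

\subsection{Results from the literature}
Let $\pi_x(y)=(y-x)/|y-x|$ denote radial projection.

\begin{thm}[{\cite[Theorem 1.1]{Ren}}]\label{thm:ren}
Let $X,Y\subset\R^D$ be Borel sets of dimension at most an integer $p$. If $X$ is not contained in a $p$-plane, then $\sup_{x\in X}\dim\pi_x(Y\setminus\{x\})\ge\min\{\dim X,\dim Y\}$.
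\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{GMP}}]\label{thm:gmp}
Let $k\le d\le2k-2$, and let $E\subset\R^d$ be compact with $\dim E>k-1$. Then there are $x_0,\dots,x_{k-1}\in E$ such that $\{\Vol_k(x_0,\dots,x_{k-1},y):y\in E\}$ has positive Lebesgue measure.
\end{thm}

\begin{thm}[{\cite[Theorem 4.1]{RW}}]\label{thm:rw}
Fix $0<\alpha\le1$, $0<\beta\le2$, $\eps>0$ and $C\ge1$, and let $\Delta$ be sufficiently small. Let $\rho$ be a probability measure on $[0,1]^2$ giving mass at most $Cu^\beta$ to balls of radius $u\ge\Delta$. Let $\mathcal T$ be a finite set of lines with slopes in $[0,1]$. Suppose that for each $p\in\operatorname{supp}\rho$, the slopes of the lines in $\mathcal T$ passing within $C\Delta$ of $p$ carry a probability measure giving mass at most $Cu^\alpha$ to intervals of length $u\ge\Delta$. Then
\[
\#\mathcal T\ge\Delta^{-\alpha-\min\{\beta,(\alpha+\beta)/2,1\}+\eps}.
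\]
\end{thm}

The statement in \cite{RW} uses $(\Delta,\alpha)$-sets of dyadic tubes. To obtain the form above, one extracts such sets from the supports of the measures by \cite[Proposition A.1]{FO} and replaces each line by $O(1)$ parallel dyadic tubes. Finally, we need the double large sieve.

\begin{lem}[{\cite[Lemma 2.4]{BI}}]\label{lem:sieve}
Let $|\xi|\ge1$, and let $\rho_1,\rho_2$ be finitely supported complex measures on $[-R,R]^D$ of total variation at most $1$. If $|\rho_1|$ and $|\rho_2|$ give mass at most $\beta$ to every cube of side $1/|\xi|$, then
\[
\Bigl|\iint\e(\xi\ip uv)\,d\rho_1(u)\,d\rho_2(v)\Bigr|\lesssim_{R,D}|\xi|^{D/2}\beta .
\]
\end{lem}

\subsection{Reduction to a single frequency}\label{sub:setup}
Let $\mu$ be as in Theorem \ref{thm:gram}. Descending chains of real algebraic sets terminate, so there is a minimal algebraic set $Z$ with $\mu(Z)>0$. Replace $\mu$ by its restriction to $Z$. Proper algebraic subsets of $Z$ are then null. By Fubini's theorem, a polynomial that does not vanish identically on $Z^m$ is nonzero $\mu^m$-almost everywhere.

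Since $s>m$, the set $Z$ contains $m$ linearly independent vectors. Hence
\[
\Phi(x_1,\dots,x_m):=\det(\ip{x_i}{x_j})_{i,j\in[m]}=|x_1\wedge\dots\wedge x_m|^2
\]
does not vanish identically on $Z^m$. Neither does the $(i,j)$ cofactor of this matrix for $i\ne j$, because at $x_i=x_j$ it equals a Gram determinant of $m-1$ vectors, up to sign. Choose a point of $(\operatorname{supp}\mu)^m$ at which none of these polynomials vanishes. Let $F_1,\dots,F_m$ be small closed balls around its coordinates, and put $\mu_i=\mu_{F_i}$. On $F_1\times\dots\times F_m$ the Gram matrix has bounded inverse, and the off-diagonal entries of the inverse are bounded away from zero.

Let $\psi$ be a Littlewood--Paley function, with $\widehat\psi$ supported in $1/2\le|\xi|\le2$, and let $\psi_\delta=\delta^{-1}\psi(\cdot/\delta)$. We will prove that
\begin{equation}\label{eq:goal}
\|\Phi_*(\mu_1\times\dots\times\mu_m)*\psi_\delta\|_{L^1}\lesssim(\log1/\delta)^{-2}
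\end{equation}
for all small scales $\delta$. The Littlewood--Paley series then converges in $L^1$. So the distribution of $\Phi$, and hence that of $\Phi^{1/2}$, is absolutely continuous.

Fix $\delta$ from now on. Moving each point by at most $\delta^3$ within $F_i$ changes the left side of \eqref{eq:goal} by $O(\delta^2)$. We may therefore assume that each $\mu_i$ has finite support, again called $F_i$, and that $\mu_i(B(x,u))\lesssim u^s$ for $u\ge\delta$. No questions of measurability will arise.

\subsection{Elimination and predictors}
For $A\subset[m]$ and $x_A=(x_b)_{b\in A}\in\prod_{b\in A}F_b$, let $P_A^\perp$ be the projection onto the orthogonal complement of the span of these vectors. Put $T_A(y,z)=\ip{P_A^\perp y}{z}$. If $B$ is disjoint from $A$, then
\begin{equation}\label{eq:schur}
T_{A\cup B}(y,z)=T_A(y,z)-\ip{G^{-1}c(y)}{c(z)},
\end{equation}
where $c(y)=(T_A(y,x_b))_{b\in B}$ and $G=(T_A(x_b,x_{b'}))_{b,b'\in B}$. The symmetric matrices $G$ and $G^{-1}$ are uniformly bounded.

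In Section \ref{sec:base} we will restrict each $\mu_i$ to obtain a probability measure $\nu_i$ on $F_i$. The next definition measures the dimension of $T_A(y,z)$ in a way that survives conditioning on information about $y$.

\begin{defn}\label{def:pred}
Fix $x_A$ and distinct $i,j\notin A$. An \emph{$(r,\sigma,K)$-predictor} consists of a map $\phi$ on $F_i$ taking at most $r^{-K}$ values, together with sets $\mathcal I(\omega,z)\subset\R$, each a union of at most $r^{-\sigma}$ $r$-intervals. It \emph{succeeds} at $(y,z)\in F_i\times F_j$ if
\[
T_A(y,z)\in\mathcal I(\phi(y),z).
\]
Let $\pi^{ij}(x_A;r,\sigma,K)$ be the largest probability of success under $\nu_i\times\nu_j$. Let $\Pi_A^{ij}(r,\sigma,K)$ be its mean when $x_A$ has distribution $\prod_{b\in A}\nu_b$.
\end{defn}

The predictor may depend on $x_A$. Note that $\Pi^{ij}_A$ is nondecreasing in $\sigma$ and in $K$.

\section{Selecting vertices that are not orthogonal}\label{sec:base}

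Put $\theta=\gamma/96$ and $h=\lceil s/2\rceil$. Let $N$ and $M$ be positive integers, to be fixed in Section \ref{sec:final}, such that $4\mid M$ and
\begin{equation}\label{eq:mlarge}
m\ge4NM^2(16/\gamma)^{2N+1}.
\end{equation}
Since $s\ge m^2$, this implies $4m<\gamma h/16$.

\subsection{Pieces and types}
We first cut each measure into pieces that are spread out along a large subspace.

\begin{lem}\label{lem:pieces}
Let $r\ge\delta$ be a scale and put $\kappa=r^{1/24}$. Apart from a set of $\mu_i$-measure at most $r$, the set $F_i$ can be partitioned into pieces $Q$, each with an $h$-dimensional subspace $W_Q$, with the following property. For all vectors $u_1,\dots,u_l$ of length $O(1)$, all $\tau_1,\dots,\tau_l\in\R$ and all $t\ge r$,
\begin{equation}\label{eq:piece}
(\mu_i)_Q\{y:|\ip y{u_p}-\tau_p|\le t\text{ for }1\le p\le l\}\lesssim
\Bigl(\frac{(t/\kappa)^l}{|P_{W_Q}u_1\wedge\dots\wedge P_{W_Q}u_l|}\Bigr)^{\theta}.
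\end{equation}
\end{lem}

\begin{proof}
For a nonempty set $Q$, let $\operatorname{vol}(Q)$ be the volume of the $r$-neighborhood of its convex hull. As long as the unused part of $F_i$ has measure greater than $r$, take as the next piece a subset $Q$ of it that maximizes $\mu_i(Q)/\operatorname{vol}(Q)^\theta$. Then $\mu_i(Q)\gtrsim r^{1+n\theta}$, and
\begin{equation}\label{eq:max}
\mu_i(Q')/\mu_i(Q)\le(\operatorname{vol}(Q')/\operatorname{vol}(Q))^\theta\qquad\text{for all }Q'\subset Q.
\end{equation}
By John's theorem, the $r$-neighborhood of the convex hull of $Q$ lies in a rectangular box $R$ with $|R|\lesssim\operatorname{vol}(Q)$ and with sides $O(1)$. Let $W$ be spanned by the sides of length at least $\kappa$. Then $R$ is covered by $O(\kappa^{-\dim W})$ balls of radius $\kappa$, so
\[
\kappa^{24+\gamma n/4}=r^{1+n\theta}\lesssim\mu_i(Q)\lesssim\kappa^{s-\dim W}.
\]
Therefore $\dim W\ge3s/4-24\ge h$. Let $W_Q$ be any $h$-dimensional subspace of $W$.

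Let $Q'$ be the set in \eqref{eq:piece}. The $r$-neighborhood of its convex hull lies in $R$ and satisfies the same linear inequalities with $O(t)$ in place of $t$. Each slice of $R$ parallel to $W$ can be covered by cubes of side $\kappa$ of comparable total volume. In each cube the inequalities hold on a proportion $O\bigl((t/\kappa)^l/|P_Wu_1\wedge\dots\wedge P_Wu_l|\bigr)$. The denominator can only decrease when $W$ is replaced by $W_Q$. Now apply \eqref{eq:max}.
\end{proof}

For $1\le q\le N$, let $r_q$ be the least scale with $r_q\ge\delta^{\gamma^{q-1}}$. Apply Lemma \ref{lem:pieces} to each $\mu_i$ at each scale $r_q$. Fix a finite $\gamma/100$-net of the $h$-dimensional subspaces, with respect to the operator norm of their projections. The \emph{type} of a piece $Q$, and of its points, is an element of the net closest to $W_Q$. A \emph{class} consists of all points of $F_i$ with prescribed types at the $N$ scales.

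There are $O(1)$ classes. Discard those of measure less than $(\log1/\delta)^{-2}$, together with the points that lie in no piece at some scale. This changes the left side of \eqref{eq:goal} by $O((\log1/\delta)^{-2})$. For each $i$, fix one of the remaining classes and let $\nu_i$ be the normalized restriction of $\mu_i$ to it. It is now enough to prove that
\begin{equation}\label{eq:goal2}
\|\Phi_*(\nu_1\times\dots\times\nu_m)*\psi_\delta\|_{L^1}\lesssim\delta^{\eps}
\end{equation}
for some $\eps=\eps(\gamma)>0$. At each scale $r_q$ we have
\begin{equation}\label{eq:dominate}
\nu_i\le(\log1/\delta)^2\sum_Q\mu_i(Q)\,(\mu_i)_Q,
\end{equation}
where $Q$ runs over the pieces of the type prescribed by the class.

\subsection{Common neighbors}
Fix $q$, and let $U_i$ be the type of the $i$th class at scale $r_q$. Define a graph $\mathcal G_q$ on $[m]$ by joining distinct $i$ and $j$ when $\tr(P_{U_i}P_{U_j})\ge\gamma h/8$. In that case $P_{U_j}P_{U_i}$ has at least $\gamma h/16$ singular values that are at least $\sqrt\gamma/4$. Comparing subspaces with their types, we get the following.
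\begin{itemize}
\item[(N)] Let $i$ and $j$ be adjacent and let $Q$ be a piece of type $U_i$. Every subspace of $W_Q$ of codimension at most $4m$ contains a unit vector $v$ such that $|P_{W_{Q'}}v|\ge\sqrt\gamma/6$ for all pieces $Q'$ of type $U_j$.
\end{itemize}

\begin{lem}\label{lem:drc}
There is a set $J\subset[m]$ with $|J|=M$ such that any two elements of $J$ have at least $2M$ common neighbors in each of $\mathcal G_1,\dots,\mathcal G_N$.
\end{lem}

\begin{proof}
Fix $q$, and let $S\subset[m]$ have at least $4/\gamma$ elements. By Cauchy--Schwarz,
\[
\sum_{i,j\in S}\tr(P_{U_i}P_{U_j})\ge\frac1n\Bigl(\tr\sum_{i\in S}P_{U_i}\Bigr)^2\ge\frac{\gamma h|S|^2}{2}.
\]
The diagonal contributes at most $\gamma h|S|^2/4$, the other nonadjacent pairs contribute at most $\gamma h|S|^2/8$, and no term exceeds $h$. So $S$ contains at least $2g|S|^2$ ordered adjacent pairs, where $g=\gamma/16$.

Call a pair \emph{poor} if it has fewer than $2M$ common neighbors. Let $S'$ be the set of neighbors in $S$ of a uniformly random element of $S$, and let $X$ be the number of ordered poor pairs in $S'$. Then $\EE|S'|\ge2g|S|$ and $\EE X\le2M|S|$. For some choice we therefore have $|S'|-gX/(2M)\ge g|S|$. This gives $|S'|\ge g|S|$ and $X\le2Mm/g$.

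Start from $S=[m]$ and do this for $q=1,\dots,N$ in turn. We obtain a set of at least $g^Nm$ indices containing at most $2NMm/g$ ordered pairs that are poor in some graph. By Tur\'an's theorem, it has a subset of size at least $g^{2N+1}m/(4NM)$ with no such pair. This is at least $M$ by \eqref{eq:mlarge}.
\end{proof}

\subsection{The initial estimate}
Two indices of $J$ need not be adjacent. Projecting away their common neighbors is nevertheless enough to make their inner product hard to predict.

\begin{prop}\label{prop:base}
Let $\sigma_*=10^{-5}\gamma^2$. Suppose that $[m]\setminus J\subset A\subset[m]$ and that $i,j\notin A$ are distinct. Then
\[
\Pi_A^{ij}(r,\sigma_*,\sigma_*M)\lesssim r^{\sigma_*}\qquad\text{for all scales }r\in[\delta,\delta^{\gamma^{N-1}}].
\]
\end{prop}

\begin{proof}
First let $r=r_q$ and $\kappa=r^{1/24}$. We show that
\begin{equation}\label{eq:baseq}
\Pi_A^{ij}(r,\theta/8,\theta M/32)\lesssim(\log1/\delta)^6\kappa^{\theta/2}.
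\end{equation}
Let $B\subset[m]\setminus J$ consist of $M$ common neighbors of $i$ and $j$ in $\mathcal G_q$. Fix pieces $Q\subset F_i$ and $Q'\subset F_j$ of types $U_i$ and $U_j$, and write $W=W_Q$ and $W'=W_{Q'}$.

\emph{Step 1.} We claim that, outside a set of $x_A$ of probability $O((\log1/\delta)^2\kappa^\theta)$, the operator $P_{W'}P_A^\perp|_W$ has at least $M/2$ singular values that are at least $\kappa^9$.

If $P_{W'}|_W$ has $2m$ such singular values, the claim holds for every $x_A$, since $P_A^\perp$ differs from the identity by an operator of rank at most $m$. Otherwise $|P_{W'}v|\le\kappa^9|v|$ on a subspace of $W$ of codimension at most $2m$. Fix $x_{A\setminus B}$. Let $W_0$ be the part of this subspace orthogonal to all vectors of $x_{A\setminus B}$, and let $W_0'$ be the part of $W'$ orthogonal to them. For unit vectors $v\in W_0$ and $v'\in W_0'$, formula \eqref{eq:schur} gives
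\begin{equation}\label{eq:lowrank}
\bigl|T_A(v,v')+\ip{G^{-1}\Lambda v}{\Lambda'v'}\bigr|=|\ip v{v'}|\le\kappa^9.
\end{equation}
Here $\Lambda:W_0\to\R^B$ and $\Lambda':W_0'\to\R^B$ both send a vector to its inner products with the $x_b$, $b\in B$.

Reveal these $x_b$ one at a time. Before revealing $x_b$, use (N) to choose a unit vector $v\in W_0$ that is orthogonal to the earlier ones and has projection $\gtrsim1$ on $W_{Q''}$ for all pieces $Q''$ of type $U_b$. By \eqref{eq:piece} and \eqref{eq:dominate}, we have $|\ip{x_b}v|\ge\kappa^2$ except with probability $O((\log1/\delta)^2\kappa^\theta)$. So, outside a set of the allowed size, each row of $\Lambda$ is at distance at least $\kappa^2$ from the span of the earlier rows. The same holds for $\Lambda'$.

The product of the $M$ nonzero singular values of $(\Lambda')^*G^{-1}\Lambda$ is then $\gtrsim\kappa^{4M}$. Each of them is $O(1)$, so at least $M/2$ of them are $\gtrsim\kappa^8$. The claim follows from \eqref{eq:lowrank}.

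\emph{Step 2.} Fix $x_A$ as in the claim. Suppose that an $(r,\theta/8,\theta M/32)$-predictor succeeds with probability $\pi$ under $(\mu_i)_Q\times(\mu_j)_{Q'}$. Draw $y$ from $(\mu_i)_Q$ and $z_1,\dots,z_{M/2}$ from $(\mu_j)_{Q'}$, all independently. By Jensen's inequality, the predictor succeeds at every $(y,z_p)$ with probability at least $\pi^{M/2}$.

Put $u_p=P_A^\perp z_p$. Given $z_1,\dots,z_{p-1}$, the claim provides a unit vector $v\in W$ orthogonal to $u_1,\dots,u_{p-1}$ with $|P_{W'}P_A^\perp v|\ge\kappa^9$. By \eqref{eq:piece}, the number $\ip v{u_p}=\ip{P_A^\perp v}{z_p}$ has modulus at least $\kappa^{11}$ except with probability $O(\kappa^\theta)$. Hence, except with probability $O(\kappa^{\theta M/4})$, some $M/4$ of the vectors $P_Wu_p$ have wedge product of norm at least $\kappa^{11M/4}$.

In that case \eqref{eq:piece} shows that the vector $(\ip y{u_p})_p$ lies in any given cube of side $r$ with probability $O((r/\kappa^{12})^{\theta M/4})=O(r^{\theta M/8})$. Success confines this vector to at most $r^{-\theta M/32-\theta M/16}$ such cubes. Thus
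\[
\pi^{M/2}\lesssim\kappa^{\theta M/4}+r^{\theta M/32},
\]
which gives $\pi\lesssim\kappa^{\theta/2}$. Summing over $Q$ and $Q'$ with \eqref{eq:dominate} proves \eqref{eq:baseq}.

For a general scale $r$ in the stated range, choose $q$ with $r\le r_q\le2r^\gamma$. Every $r$-interval lies in an $r_q$-interval. So an $(r,\sigma_*,\sigma_*M)$-predictor yields an $(r_q,\theta/8,\theta M/32)$-predictor that succeeds at least as often. The right side of \eqref{eq:baseq} is $(\log1/\delta)^6r_q^{\gamma/4608}\lesssim r^{\sigma_*}$.
\end{proof}

\section{Expansion under elimination}\label{sec:step}

\subsection{A planar building block}
We need a consequence of Theorem \ref{thm:rw} that tolerates an explicit power loss in the Frostman constants.

\begin{lem}\label{lem:planar}
Let $0<\sigma\le3/5$ and $0<\eta\le10^{-6}\sigma$, and let $\Delta$ be sufficiently small. Let $\rho$ be a finitely supported measure of mass at most $1$ on a fixed bounded subset of $\R^2$, with
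\[
\rho(B(p,u))\le\Delta^{-3\eta\sigma}u^{2\sigma}\qquad\text{for }u\ge\Delta.
\]
Let $\mathcal T$ be a set of at most $\Delta^{-2.3\sigma}$ lines. Then for all $p$ outside a set of $\rho$-measure $\Delta^\eta$, the directions of the lines in $\mathcal T$ passing within $\Delta$ of $p$ can be covered by arcs of lengths $t_l\ge\Delta$ with $\sum_lt_l^\sigma\le\Delta^{2\eta\sigma}$.
\end{lem}

\begin{proof}
Suppose not. After a rotation, Frostman's lemma gives a set of points $p$ of measure $\gtrsim\Delta^\eta$ with the following property. The slopes in $[0,1)$ of the lines passing within $\Delta$ of $p$ carry a probability measure $\lambda_p$ with $\lambda_p(I)\lesssim\Delta^{-2\eta\sigma}|I|^\sigma$ whenever $|I|\ge\Delta$.

Choose a dyadic interval $I_p\subset[0,1)$ with $|I_p|\ge\Delta$ that maximizes $\lambda_p(I)/|I|^{0.99\sigma}$. The maximum is at least $1$, so $|I_p|\gtrsim\Delta^{200\eta}$. By pigeonholing, $I_p$ is one fixed interval $[b,b+\ell)$ for a set of $p$ of measure $\gtrsim\Delta^{201\eta}$. Restrict $\rho$ to this set and apply the map $(x,y)\mapsto(x,(y-bx)/\ell)$, which takes slopes in $[b,b+\ell)$ to slopes in $[0,1)$. The inverse map is bounded, so the image measure $\rho'$ still satisfies $\rho'(B(p,u))\lesssim\Delta^{-3\eta\sigma}u^{2\sigma}$ for $u\ge\Delta$. It is supported in $O(1/\ell)$ unit squares, one of which has mass $\gtrsim\Delta^{401\eta}$.

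Now choose a dyadic square $Q$ of side $q\in[\Delta,1]$ that maximizes $\rho'(Q)/q^{1.98\sigma}$. Then $\Delta^{401\eta}\lesssim\Delta^{-3\eta\sigma}q^{0.02\sigma}$, so $q\ge\Delta^{0.021}$. Rescale $Q$ to the unit square and put $\Delta'=\Delta/(\ell q)\le\Delta^{0.97}$.

By the two maximality properties, the normalized restrictions of $\rho'$ to $Q$ and of $\lambda_p$ to $I_p$ satisfy, after rescaling, the hypotheses of Theorem \ref{thm:rw} at resolution $\Delta'$. The exponents are $\alpha=0.99\sigma$ and $\beta=1.98\sigma$, and $C=O(1)$. Since $\alpha+\min\{\beta,(\alpha+\beta)/2,1\}=2.475\sigma$, we get
\[
\#\mathcal T\ge(\Delta')^{-2.45\sigma}\ge\Delta^{-2.37\sigma},
\]
a contradiction.
\end{proof}

\subsection{The expansion step}

\begin{prop}\label{prop:step}
Let $0<\sigma\le3/5$, $0<\eta\le10^{-6}\sigma$ and $0<\eps\le1/2$. Let $A$, $B$, $\{i\}$, $\{j\}$ be disjoint subsets of $[m]$. Assume that $a=|B|$ is even, $a\ge250/\eta$ and $K\ge100a/\eta$. Let $r$ be a scale such that
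\[
\Pi_A^{ib}(t,\sigma,K)+\Pi_A^{jb}(t,\sigma,K)\lesssim t^\eps\qquad\text{for all }b\in B\text{ and all scales }t\in[r,r^\eta].
\]
Then
\[
\Pi^{ij}_{A\cup B}(r,\,1.02\sigma,\,\eta\sigma a/200)\lesssim r^{\eta\eps/100}.
\]
\end{prop}

\begin{proof}
Write $\Pi$ for the quantity to be bounded. For each value of $(x_A,x_B)$, fix an optimal predictor. Draw $x_A$, $y\sim\nu_i$, $z\sim\nu_j$ and fifty copies $X^1,\dots,X^{50}$ of $x_B$, all independently. By Jensen's inequality, the fifty predictors attached to $(x_A,X^l)$ all succeed at $(y,z)$ with probability at least $\Pi^{50}$. We bound this probability from above.

Let $T^l$, $G_l$ and $c^l$ denote the objects $T_{A\cup B}$, $G$ and $c$ of \eqref{eq:schur} for the copy $X^l$. Let $\bar c^l$ be obtained by rounding the coordinates of $c^l$ down to multiples of $r$.

\emph{Step 1: typical points.} Given $x_A$ and the copies, regard $\bar c^1,\dots,\bar c^{50}$ as random vectors on $(F_i,\nu_i)$. Call $y$ \emph{$l$-typical} if the following holds for every $b\in B$, every scale $t\in[r,r^\eta]$, and every set $S$ of coordinates of $(\bar c^1,\dots,\bar c^l)$ that omits $\bar c^l_b$. Conditionally on the coordinates in $S$ taking the values they have at $y$, the probability that $\bar c^l_b$ lies in the same $t$-interval as $\bar c^l_b(y)$ is at most $t^\sigma$.

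This property depends only on $\bar c^1(y),\dots,\bar c^l(y)$. Call $y$ \emph{typical} if it is $l$-typical for all $l$. Define the same notions for $z$, using $\nu_j$.

The coordinates in $S$ take at most $r^{-100a}\le t^{-K}$ joint values, and they do not depend on the vertex $X^l_b$. At most $t^{-\sigma}$ of the $t$-intervals have conditional probability greater than $t^\sigma$. Listing these intervals defines a $(t,\sigma,K)$-predictor for $T_A(y,X^l_b)$, which succeeds whenever the condition above fails. By hypothesis, the probability that $y$ or $z$ is not typical is therefore
\begin{equation}\label{eq:atyp}
O(r^{\eta\eps}\log(1/r)).
\end{equation}

From now on $x_A$ and the copies are fixed. We will use the following product bound, for $y$ and for $z$.
\begin{itemize}
\item[(C)] Let $b_1,\dots,b_p\in B$ be distinct and let $t_1,\dots,t_p\in[r,r^\eta]$. Condition on any set of coordinates of $(\bar c^1,\dots,\bar c^l)$ other than the $\bar c^l_{b_q}$. For each $q$, let an interval of length $O(t_q)$ be given, possibly depending on $\bar c^l_{b_1},\dots,\bar c^l_{b_{q-1}}$. Then the conditional probability that the point is $l$-typical and each $\bar c^l_{b_q}$ lies in its interval is $O(t_1^\sigma\cdots t_p^\sigma)$.
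\end{itemize}
To see this, reveal the coordinates in order. At step $q$, an $l$-typical point falls in a dyadic interval of length comparable to $t_q$ whose conditional probability is at most $t_q^\sigma$. Only $O(1)$ of these meet the given interval.

\emph{Step 2: heavy strips.} Split $B$ into $a/2$ pairs. Fix $l\ge2$ and one of the pairs $I$. Let $\omega(z)$ record $\bar c^1(z),\dots,\bar c^{l-1}(z)$ and the coordinates of $\bar c^l(z)$ outside $I$. Let $\rho_\omega$ be the conditional distribution of $\bar c^l_I(z)\in\R^2$ given $\omega$, restricted to $l$-typical $z$.

A \emph{strip} will mean the $r^{1-2\eta}$-neighborhood of a line, called its axis. It is \emph{heavy} if its $\rho_\omega$-measure exceeds $r^{1.05\sigma}$. Put $\Delta=r^{0.93}$. By (C), for $u\ge r$ we have
\[
\rho_\omega(B(p,u))\lesssim r^{-2\eta\sigma}u^{2\sigma},
\]
so $\rho_\omega$ satisfies the hypothesis of Lemma \ref{lem:planar}.

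On a strip, one of the two coordinates determines the other up to $O(r^{1-2\eta})$. So (C) also shows that a strip meets any ball of radius $r^{0.06}$ in measure $O(r^{(1.06-2\eta)\sigma})$. Hence the pairs of points in a heavy strip at distance at least $r^{0.06}$ have $\rho_\omega\times\rho_\omega$-measure at least $r^{2.1\sigma}/2$. If two strips contain the same such pair, their axes differ by $O(r^{0.94-2\eta})$ in direction, and also in position on bounded sets.

Take a maximal family of heavy strips no two of which share such a pair, and let $\mathcal T$ be the set of their axes. Then $\#\mathcal T\le2r^{-2.1\sigma}\le\Delta^{-2.3\sigma}$. If the axis of a heavy strip passes through a point $p$ in the support of $\rho_\omega$, then some line of $\mathcal T$ passes within $\Delta$ of $p$ and makes an angle at most $\Delta$ with that axis.

Fix a constant $C_1$ that bounds $|G_l^{-1}(\bar c^l(y)-\bar c^l(y'))|$ for all $y,y'\in F_i$. Let $\mathcal N^l_I(z)$ be the set of $w\in\R^2$ with $|w|\le C_1$ such that either $|w|\le r^\eta$, or the strip whose axis passes through $\bar c^l_I(z)$ and is perpendicular to $w$ is heavy for $\rho_{\omega(z)}$. This set depends only on $\bar c^1(z),\dots,\bar c^l(z)$.

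Call $z$ \emph{regular} if it is typical and every $\mathcal N^l_I(z)$ can be covered by sets of the form
\begin{equation}\label{eq:cover}
\{w:|\ip wv|\le(3C_1+1)t\},\qquad|v|=1,\quad t\in[r,r^\eta],
\end{equation}
whose parameters satisfy $\sum t^\sigma\le2r^{\eta\sigma}$. Apply Lemma \ref{lem:planar} for each $\omega$, and note that $\Delta^{2\eta}\le r^\eta$. Its arcs give such a cover, with one extra set for the vectors with $|w|\le r^\eta$. So the probability that $z$ is typical but not regular is
\begin{equation}\label{eq:irreg}
O(\Delta^\eta)=O(r^{\eta/2}).
\end{equation}

\emph{Step 3: removing $T_A$.} The fifty maps $\phi$ together take at most $r^{-\eta\sigma a/4}$ values. Their common level sets of measure less than $r^{\sigma+\eta\sigma a/4}$ have total measure at most $r^\sigma$. Let $Y$ be any other level set. Let $\varpi$ be the conditional probability, given $y\in Y$, that $y$ is typical, $z$ is regular and all fifty predictors succeed. We claim that
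\begin{equation}\label{eq:claim}
\varpi\lesssim r^{\sigma/5}.
\end{equation}

For given $z$, success confines the vector $(T^l(y,z))_{l\le50}$ to at most $r^{-51\sigma}$ cubes of side $r$, and these cubes do not depend on $y\in Y$. Draw $y$ and $y'$ independently from $(\nu_i)_Y$. By Cauchy--Schwarz, with probability at least $\varpi^2r^{51\sigma}$ the point $y$ is typical, $z$ is regular, and $|T^l(y,z)-T^l(y',z)|\le r$ for all $l$.

Put $w^l=G_l^{-1}(\bar c^l(y)-\bar c^l(y'))$. By \eqref{eq:schur},
\[
T^l(y,z)-T^l(y',z)=T_A(y-y',z)-\ip{w^l}{\bar c^l(z)}+O(r).
\]
The first term on the right does not depend on $l$. So on the event just described,
\begin{equation}\label{eq:collision}
\bigl|\ip{w^l}{\bar c^l(z)}-\ip{w^1}{\bar c^1(z)}\bigr|\le C_2r\qquad(2\le l\le50)
\end{equation}
for a constant $C_2$. We divide the event into two cases.

\emph{Case 1: for some $l\ge2$ we have $w^l_I\in\mathcal N^l_I(z)$ for all $a/2$ pairs $I$.} Fix $l$, $y'$ and a regular $z$. For each $I$ choose one set from the cover \eqref{eq:cover}. Label the parameters $(v_q,t_q)$ so that $t_1\le\dots\le t_{a/2}$, and view the $v_q$ as orthonormal vectors in $\R^B$. The chosen sets confine each number $\ip{\bar c^l(y)}{G_l^{-1}v_q}$ to an interval of length $O(t_q)$.

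We now choose pivots $b_1,\dots,b_{a/2}\in B$. At step $q$, subtract from $G_l^{-1}v_q$ a bounded combination of the earlier vectors so that it vanishes in the coordinates $b_1,\dots,b_{q-1}$. The result has length $\gtrsim1$, and we let $b_q$ index its largest coordinate in modulus. Since the $t_q$ increase, $\bar c^l_{b_q}(y)$ is confined to an interval of length $O(t_q)$ determined by the coordinates other than $b_1,\dots,b_q$.

Condition on the coordinates that are not pivots, and apply (C) to the pivots in reverse order. The typical $y$ satisfying all these constraints have $\nu_i$-measure $O(\prod_qt_q^\sigma)$. Summing over the covers gives $O(r^{\eta\sigma a/2})$. Dividing by $\nu_i(Y)$, we see that Case 1 has probability
\[
O(r^{\eta\sigma a/4-\sigma})=O(r^{61\sigma}).
\]

\emph{Case 2: for every $l\ge2$ there is a pair $I(l)$ with $w^l_{I(l)}\notin\mathcal N^l_{I(l)}(z)$.} There are $O(1)$ choices of these pairs. Fix one, and fix $y$ and $y'$. Let $H_l$ be the set of $l$-typical $z$ that satisfy \eqref{eq:collision} for this $l$ and have $w^l_{I(l)}\notin\mathcal N^l_{I(l)}(z)$. Membership in $H_l$ depends only on $\bar c^1(z),\dots,\bar c^l(z)$.

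Write $I=I(l)$, and suppose that $z,z_0\in H_l$ have the same value of $\omega$. Then \eqref{eq:collision} gives $|\ip{w^l_I}{\bar c^l_I(z)-\bar c^l_I(z_0)}|\le2C_2r$. Since $|w^l_I|>r^\eta$, the point $\bar c^l_I(z)$ lies in the strip whose axis passes through $\bar c^l_I(z_0)$ and is perpendicular to $w^l_I$. That strip is not heavy.

Hence $H_l$ has conditional probability at most $r^{1.05\sigma}$ given $\omega$, and so also given $\bar c^1,\dots,\bar c^{l-1}$. Multiplying over the $49$ values of $l$, we see that Case 2 has probability $O(r^{51.45\sigma})$.

The two cases give $\varpi^2r^{51\sigma}\lesssim r^{51.45\sigma}$, which proves \eqref{eq:claim}. Combining \eqref{eq:atyp}, \eqref{eq:irreg} and \eqref{eq:claim}, we obtain
\[
\Pi^{50}\lesssim r^{\eta\eps}\log(1/r)+r^{\eta/2}+r^{\sigma/5}\lesssim r^{\eta\eps/2}.\qedhere
\]
\end{proof}

\section{Absolute continuity and volumes of simplices}\label{sec:final}

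\subsection{From dimension \texorpdfstring{$3/5$}{3/5} to Fourier decay}

\begin{prop}\label{prop:fourier}
Let $0<\eps\le1$. Suppose that $[m]$ is the disjoint union of $A$, $B$, $\{i\}$ and $\{j\}$, with $a=|B|\ge400/\eps$. Suppose also that
\[
\Pi_A^{ib}(\delta,3/5,2a+1)+\Pi_A^{jb}(\delta,3/5,2a+1)\lesssim\delta^\eps\qquad\text{for all }b\in B.
\]
Then $\|\Phi_*(\nu_1\times\dots\times\nu_m)*\psi_\delta\|_{L^1}\lesssim\delta^{\eps/4}$.
\end{prop}

\begin{proof}
By Markov's inequality, outside a set of $x_A$ of probability $O(\delta^{\eps/2})$, all the corresponding quantities $\pi^{ib}$ and $\pi^{jb}$ are at most $\delta^{\eps/2}$. Fix such an $x_A$.

\emph{Step 1: pruning.} For $Y\subset F_i$ of positive measure and $b\in B$, draw $y\sim(\nu_i)_Y$ and $x\sim\nu_b$. Let $\beta_b(Y)$ be the probability that the $\delta$-interval containing $T_A(y,x)$ has mass greater than $\delta^{3/5}$ under the image of $(\nu_i)_Y$ by $T_A(\cdot,x)$.

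As long as possible, remove from $F_i$ a set $Y$ with $\nu_i(Y)\ge\delta^{2a}$ and $\beta_b(Y)>\delta^{\eps/4}$ for some $b$. At most $\delta^{-2a}$ sets are removed. Naming the removed set that contains $y$, and listing its intervals of mass greater than $\delta^{3/5}$, gives a $(\delta,3/5,2a+1)$-predictor for each $b$. So the total measure removed is at most $a\delta^{\eps/4}$.

Let $Y_0$ be what remains, and define $Z_0\subset F_j$ in the same way. It suffices to treat the measure $\prod_{b\in B}\nu_b\times\nu_i|_{Y_0}\times\nu_j|_{Z_0}$.

\emph{Step 2: few points lie in heavy cubes.} Let $X$ and $X'$ be independent copies of $x_B$. Let $\mathbf c(y)\in\R^{2a}$ list the values of $T_A(y,\cdot)$ at their $2a$ vertices. Call $y\in Y_0$ \emph{heavy} if the dyadic $\delta$-cube containing $\mathbf c(y)$ has mass greater than $\delta^{1.1a}$ under $\mathbf c_*(\nu_i|_{Y_0})$.

Draw $y$ from $(\nu_i)_{Y_0}$ and reveal the $2a$ vertices one at a time. Let $Y_p$ be the set of points of $Y_0$ whose first $p$ coordinates lie in the same $\delta$-intervals as those of $y$. Say that step $p$ fails if $\nu_i(Y_{p-1})\ge\delta^{2a}$ and $\nu_i(Y_p)>\delta^{3/5}\nu_i(Y_{p-1})$.

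Given the earlier vertices and sets, $y$ has distribution $(\nu_i)_{Y_{p-1}}$ and the next vertex is independent of $y$. By Step 1, each step therefore fails with conditional probability at most $\delta^{\eps/4}$. If fewer than $a/10$ steps fail, then $\nu_i(Y_{2a})\le\delta^{1.14a}$ and $y$ is not heavy. So the expected measure of the heavy points is $O(\delta^{\eps a/40})=O(\delta^{10})$. The same holds in $Z_0$.

\emph{Step 3: a bilinear estimate.} For $|\xi|\sim\delta^{-1}$ put
\[
\mathcal M(\xi)=\EE_X\sup_{|f|,|g|\le1}\Bigl|\int_{Y_0}\int_{Z_0}\e(\xi T_{A\cup B}(y,z))f(y)g(z)\,d\nu_j(z)\,d\nu_i(y)\Bigr|.
\]
Choose extremizers $f_X,g_X$ that make the integral nonnegative. Insert \eqref{eq:schur}, move $\EE_X$ inside, and apply Cauchy--Schwarz in $(y,z)$. This removes the factor $\e(\xi T_A(y,z))$, which does not depend on $X$. We obtain
\[
\mathcal M(\xi)^2\le\EE_{X,X'}\Bigl|\int_{Y_0}\int_{Z_0}\e\bigl(\xi\ip{\Gamma\mathbf c(y)}{\mathbf c(z)}\bigr)(f_X\overline{f_{X'}})(y)\,(g_X\overline{g_{X'}})(z)\,d\nu_j(z)\,d\nu_i(y)\Bigr|,
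\]
where $\Gamma=\operatorname{diag}(-G_X^{-1},G_{X'}^{-1})$ is bounded and has bounded inverse. The heavy points contribute $O(\delta^{10})$. By Lemma \ref{lem:sieve} in $\R^{2a}$, the remaining points contribute $O(\delta^{-a}\delta^{1.1a})$. As $a\ge400$, we conclude that $\mathcal M(\xi)\lesssim\delta^5$.

\emph{Step 4: the determinant.} We have $\Phi=D(uv-t^2)$, where $D\sim1$ is the Gram determinant of $x_{A\cup B}$ and
\[
u=T_{A\cup B}(y,y),\qquad v=T_{A\cup B}(z,z),\qquad t=T_{A\cup B}(y,z).
\]
The $(i,j)$ entry of the inverse Gram matrix is $-t/(uv-t^2)$, so $|t|\sim1$ by Section \ref{sub:setup}. Choose $\chi_0,\chi\in C_c^\infty(\R)$ equal to $1$ on the ranges of $u$ and $t$ respectively, with $\chi$ vanishing near $0$. For $|\lambda|\sim\delta^{-1}$, Fourier inversion gives
\[
\e(\lambda Duv)=\int\widehat{\chi_0}(\zeta-\lambda Dv)\,\e(\zeta u)\,d\zeta,\qquad
\chi(t)\e(-\lambda Dt^2)=\int\mathfrak m_D(\xi)\,\e(\xi t)\,d\xi .
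\]
The first integrand is a function of $y$ times a function of $z$, and $\int\sup_{D,v}|\widehat{\chi_0}(\zeta-\lambda Dv)|\,d\zeta\lesssim\delta^{-1}$. In the second formula $|\mathfrak m_D|\lesssim1$. By nonstationary phase, the integral of $|\mathfrak m_D|$ outside a region $|\xi|\sim\delta^{-1}$ is $O(\delta^{10})$, uniformly in $D$.

Step 3 now shows that the image of the pruned measure under $\Phi$ has Fourier transform $O(\delta^{-2}\delta^5)$ at frequencies $|\lambda|\sim\delta^{-1}$. Its convolution with $\psi_\delta$ is therefore $O(\delta^2)$ pointwise. The measure is supported in a fixed bounded interval and $\psi$ is a Schwartz function, so the $L^1$ norm is also $O(\delta^2)$.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem \ref{thm:gram}]
Let $L$ be the least integer with $\sigma_0:=\frac35(1.02)^{-L}\le\sigma_*$, so that $L=O(\log(1/\gamma))$ with an absolute constant. Put $\eta=\gamma^{14}$, and note that $\eta\le10^{-6}\sigma_0$. Take
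\[
N=14L+1,\qquad M=4\lceil\eta^{-5L-4}\rceil .
\]
Then \eqref{eq:mlarge} holds if $C_0$ is a large enough absolute constant. For $0\le l\le L$ put
\[
\sigma_l=(1.02)^l\sigma_0,\qquad K_l=\eta^{3l+1}M,\qquad\eps_l=\eta^{2l+1}.
\]
For $l<L$ let $a_l$ be an even integer in $[\eta K_l/200,\eta K_l/100]$, and let $a_L=\lceil400/\eps_L\rceil$. Since $K_l\ge\eta^{-2L-3}$, we have $a_l\ge250/\eta$ for $l<L$ and $2a_L+1\le K_L$. Also $a_0+\dots+a_L+2\le M$.

Let $J$ be the set from Lemma \ref{lem:drc}. Choose disjoint subsets $B_0,\dots,B_L$ of $J$ with $|B_l|=a_l$, and two further elements of $J$. Let $A_0$ consist of all other indices in $[m]$, and put $A_{l+1}=A_l\cup B_l$. We claim that for $0\le l\le L$ and all distinct $i,j\notin A_l$,
\begin{equation}\label{eq:induct}
\Pi^{ij}_{A_l}(r,\sigma_l,K_l)\lesssim r^{\eps_l}\qquad\text{for all scales }r\in[\delta,\delta^{\eta^{L-l}}].
\end{equation}
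For $l=0$ this follows from Proposition \ref{prop:base}, because $\eta^L=\gamma^{N-1}$ and $\eta\le\sigma_*$. The passage from $l$ to $l+1$ is Proposition \ref{prop:step} with $B=B_l$. Indeed, $K_l\ge100a_l/\eta$, and
\[
\frac{\eta\sigma_la_l}{200}\ge\frac{\eta^2\sigma_lK_l}{40000}\ge K_{l+1},\qquad\frac{\eta\eps_l}{100}\ge\eps_{l+1}.
\]
For $l=L$ we have $\sigma_L=3/5$, so Proposition \ref{prop:fourier} applies with $A=A_L$ and $B=B_L$. This proves \eqref{eq:goal2}, hence \eqref{eq:goal} and the theorem.
\end{proof}

\subsection{Choosing the pins}
Put $c=1/(2\sqrt{C_0})$, $\gamma=e^{-c\sqrt{\log k}}$ and $m=\lceil k^{1/4}\rceil$. Then $m\ge\exp(C_0\log^2(1/\gamma))$. Choose $k_0$ so that $\gamma\le1/10$ and $\gamma k\ge m^2$ for all $k\ge k_0$.

If $x_0,\dots,x_{k-m}$ are affinely independent, let $P$ be the orthogonal projection onto the complement of the span of the vectors $x_l-x_0$. Its range has dimension $n=d-k+m$, and
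\begin{equation}\label{eq:factor}
\Vol_k(x_0,\dots,x_{k-m},y_1,\dots,y_m)=C(x_0,\dots,x_{k-m})\,|P(y_1-x_0)\wedge\dots\wedge P(y_m-x_0)|
\end{equation}
with a positive factor $C(x_0,\dots,x_{k-m})$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $\R^d$ by the affine span of $E$ preserves the hypothesis, so we may assume that $E$ spans $\R^d$. If $d\le2k-2$, we use Theorem \ref{thm:gmp}. Suppose then that $d\ge2k-1$, which gives $n-1\ge d/2>\gamma d$.

Regard $E_0=E$ as a subset of the projective space $\mathbb P^d$. We choose $x_0,\dots,x_{k-m}\in E$ one at a time. Let $E_l\subset\mathbb P^{d-l}$ be the image of $E$ under projection from the span of $x_0,\dots,x_{l-1}$, with the points of that span omitted. This set is $\sigma$-compact and spans $\mathbb P^{d-l}$. We will ensure that $\dim E_l>\gamma d$.

Suppose this holds for some $l\le k-m$, and put $D=d-l\ge n$. Choose a compact set $Y\subset E_l$ of small diameter with $\gamma d<\dim Y\le D-1$. Let $X$ be the union of $Y$ and finitely many points of $E_l$ that span $\mathbb P^D$. Work in an affine chart containing $X$, and apply Theorem \ref{thm:ren} with $p=D-1$. It gives a point of $X$ from which $Y$ projects to a set of dimension greater than $\gamma d$. Let $x_l\in E$ be a preimage of this point. Then $x_l$ lies outside the span of the earlier pins, and $\dim E_{l+1}>\gamma d$.

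The final set $E_{k-m+1}$ is the image of $P(E-x_0)\setminus\{0\}$ under the locally Lipschitz map $\R^n\setminus\{0\}\to\mathbb P^{n-1}$. So the compact set $P(E-x_0)$ has dimension greater than $\gamma d$. It therefore supports an $s$-Frostman measure with $s=\gamma d\ge\max\{\gamma n,m^2\}$. Theorem \ref{thm:gram} and \eqref{eq:factor} finish the proof.
\end{proof}

\appendix

\section{A structural theorem for hypergraphs}\label{app}

We glue simplices by a Fubini argument, in the manner of \cite[Appendix A]{BFOPR2}. The extra $k$ in the hypothesis of Theorem \ref{thm:hyper} allows the pins to be arbitrary.

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
Keep $\gamma$ and $m$ as above. Let $\mu$ be an $s$-Frostman measure on $E$ with $s>k+\gamma d$. It gives zero mass to every $k$-plane. Call a placement of vertices in $E$ \emph{generic} if any $k+1$ or fewer of the placed points are affinely independent.

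Let $S_q\subset\R^q$ be the set of volume vectors of generic placements of $e_1\cup\dots\cup e_q$, and let $S_0$ be a single point. These sets are $\sigma$-compact. By Fubini's theorem, it is enough to show that the section of $S_q$ over each point of $S_{q-1}$ has positive length.

Take a generic placement realizing that point. Extend it generically to all but $m$ of the new vertices of $e_q$. Now exactly $k-m+1$ vertices $x_0,\dots,x_{k-m}$ of $e_q$ have been placed. The image of $\mu$ under $y\mapsto P(y-x_0)$ is $(s-k+m)$-Frostman on $\R^n$, and $s-k+m\ge\gamma d\ge\max\{\gamma n,m^2\}$.

By Theorem \ref{thm:gram} and \eqref{eq:factor}, the volume of $e_q$ has an absolutely continuous distribution when its last $m$ vertices are drawn independently from suitable restrictions of $\mu$. Almost every such choice keeps the placement generic. The section therefore has positive length.
\end{proof}

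\end{document}
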